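\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,slashed}
\numberwithin{equation}{section}
\newtheorem{Def}{Definition}[section]
\newtheorem{Thm}[Def]{Theorem}
\newtheorem{Prp}[Def]{Proposition}
\newtheorem{Lemma}[Def]{Lemma}
\newtheorem{Corollary}[Def]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Lag}{\mathcal{L}}
\newcommand{\Sact}{\mathcal{S}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\sw}[1]{|#1|_{\mathrm{sp}}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Av}{Av}

\title[Emergence of a Euclidean Dirac Equation]{Emergence of a Euclidean Dirac Equation from the Homogeneous Causal Action Principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
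The homogeneous causal action principle in four dimensions is solved asymptotically, for spin dimension two, in the regime where the dimension bound is much larger than the trace. For every centrally symmetric convex momentum cutoff we compute the minimal action to leading order. We prove that the minimizers generate Clifford relations and satisfy a Dirac equation in the limit. The signature which emerges is Euclidean. For arbitrary cutoffs, every Lorentzian kernel with vector-scalar structure misses the minimum by a power of the large parameter. The latter conclusion also holds for the $\kappa$-Lagrangian with small~$\kappa$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction} \label{secintro}
Causal fermion systems are a proposal for describing spacetime and matter by a single variational principle, the \emph{causal action principle} (see the textbooks~\cite{cfs, intro}). Most applications start from the hypothesis that this principle is minimized by Minkowski space filled with a Dirac sea, that is, by a suitable regularization of the kernel
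\begin{equation} \label{sea}
P(\xi) = \int \frac{d^4p}{(2\pi)^4}\, (\slashed{p}+m)\, \delta(p^2-m^2)\, \Theta(-p^0)\, e^{ip\xi} .
\end{equation}
The hypothesis is supported by the continuum limit analysis~\cite{cfs}, recently extended to curved spacetimes~\cite{curved}, which tests the Euler-Lagrange equations asymptotically on kernels of a prescribed form. It is used, for example, in Finster's solution theory for the linearized field equations~\cite{lin}. There the second variations are taken to be non-negative because the vacuum is a minimizer, and the length scale~$\ell_{\min}$ is left to be determined by the optimal regularization. In the present paper we ask what the minimizers look like if no form of the kernel is prescribed.

The established framework for this question is the \emph{homogeneous causal action principle}, in which one minimizes among all translation invariant kernels with momenta in a compact set~$K$. It was introduced in~\cite[Section~4]{continuum}. Existence of minimizers is proved in~\cite{continuum, langer, elhom}, and Euler-Lagrange equations are derived in~\cite{elhom} under regularity assumptions. Finster, Frankl and Langer~\cite{elhom} state the conjecture that, in a suitable limit in which~$K$ exhausts momentum space, the minimizers go over to~\eqref{sea}. Both~\cite{lin} and~\cite{dark} refer to this variational problem for the choice of the vacuum regularization. To our knowledge, neither the size of the minimum nor the shape of the minimizers has been determined before.

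We use the formulation of~\cite{elhom} for four-component wave functions. The unknown is a positive definite matrix-valued measure~$\nu$ on~$K \subset \R^4$, with kernel $P(\xi) = -\int e^{ip\xi}\, d\nu(p)$. The trace of~$\nu(K)$ is a given number~$c$, and the sum of the moduli of its eigenvalues is at most~$f$. The problem contains no metric and no Dirac matrices. If~\eqref{sea} is cut off at momenta of size~$1/\varepsilon$, then $f/|c|$ is of order~$1/(m\varepsilon)$. The physical regime is therefore $f/|c| \to \infty$. Taking~$c>0$, our results in this regime are as follows.

Let~$K$ be a centrally symmetric convex body, and let~$\mathcal{E}$ be its L\"owner ellipsoid, the enclosing ellipsoid of least volume. Then the minimal action is (Theorem~\ref{thmvalue})
\begin{equation} \label{valueintro}
\Sact_{\min} = \Big( \frac{4\pi^4}{3 \vol \mathcal{E}} + o(1) \Big)\, \frac{c^6}{f^2} .
\end{equation}
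Choose coordinates in which~$\mathcal{E}$ is the unit ball. After normalization and gauge transformations, every sequence of minimizers has a subsequence converging to a non-zero solution of the \emph{Euclidean Dirac equation} (Theorem~\ref{thmdirac}),
\begin{equation} \label{diracintro}
\Big( \sum_{j=1}^4 p_j \Gamma_j - 1 \Big)\, d\nu_\infty(p) = 0 , \qquad \Gamma_j \Gamma_l + \Gamma_l \Gamma_j = 2 \delta_{jl} .
\end{equation}
The rescaled Lagrangian converges to $(1-|\eta|^2)_+$. Thus the action is carried by a Euclidean ball, and no light cone appears.

The regularized Dirac seas considered in~\cite[Section~3.3]{cfs} and~\cite{reg, lin} have a \emph{vector-scalar structure}: they are combinations of the four Lorentzian Dirac matrices and the identity. For every compact~$K$ with interior points and every admissible~$\nu$ with this structure we prove that (Theorem~\ref{thmvs})
\begin{equation} \label{gapintro}
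\Sact(\nu) \geq \frac{1}{C}\, \sqrt{f/c}\;\, \Sact_{\min} .
\end{equation}
For the $\kappa$-Lagrangian of~\cite{lin}, the minimal action is of order~$\kappa^{1/3}$, whereas vector-scalar kernels have action at least of order~$\kappa^{3/11}$ (Theorem~\ref{thmkappa}). Consequently, the conjecture of~\cite{elhom} fails if the minimizers are meant to be vector-scalar regularizations of~\eqref{sea}. For symmetric convex cutoffs, it also fails if the Dirac sea is meant to carry a non-vanishing fraction of the total weight. We do not exclude that a vanishing fraction of a minimizer resembles~\eqref{sea} far below the cutoff (see Section~\ref{secoutlook}).

The mechanism is the following. Put $\tau = f/c$. Near~$\xi=0$, the closed chain is governed by a $2 \times 2$-matrix~$B(\xi)$ depending linearly on~$\xi$. In every direction in which~$B$ is invertible, it can confine the Lagrangian to distances of order~$1/\tau$. For a Lorentzian kernel, one Dirac matrix serves as the signature operator, so that~$B$ controls only three directions. But the $2\times 2$-matrices contain the quaternions, which control all four.

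The shrinking of the timelike region by bilinear terms was discovered by Finster for the three-dimensional Dirac sphere~\cite[Example~2.9]{continuum}, and its effect on regularized Dirac seas is discussed in~\cite[Appendix~A]{area}. Four-dimensional Dirac spheres were proposed and studied numerically as minimizers on a four-dimensional Hilbert space in~\cite{numerics}. Our test measures are translation invariant relatives of these examples. The main work here is the matching lower bound among all kernels, with its equality case, and a construction which avoids all contributions to the action away from the origin.

We proceed in the following order. Section~\ref{secprelim} fixes the setting. In Section~\ref{secblowup} a blow-up at the origin leads to a finite-dimensional limit problem, which is solved in Section~\ref{seclimit}. Section~\ref{sectest} provides measures attaining the resulting bound. The theorems on minimizers are proved in Section~\ref{secmain}, and Lorentzian kernels are treated in Section~\ref{seclorentz}. Section~\ref{secoutlook} discusses the scope of the results. An elementary inequality is proved in the appendix.

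\section{Preliminaries} \label{secprelim}
\subsection{The Homogeneous Causal Action Principle}
We endow~$\C^4$ with the spin inner product~$u^\dagger S v$, where $S = \diag(1,1,-1,-1)$. The corresponding adjoint is $X^* = S X^\dagger S$. We write~$\|X\|$ for the operator norm, $\|X\|_2$ for the Hilbert-Schmidt norm, and~$\sw{X}$ for the \emph{spectral weight}, the sum of the moduli of the eigenvalues counted with algebraic multiplicity. Let~$K \subset \R^4$ be compact with non-empty interior. The letter~$C$ denotes positive constants which may change from line to line. Unless stated otherwise, they depend only on~$K$.

\begin{Def}[{\cite[Section~2]{elhom}}] {\em
A \emph{positive definite measure} is a measure~$\nu = S\mu$, where~$\mu$ is a finite Borel measure on~$K$ with values in the positive semi-definite Hermitian $4\times 4$-matrices. Its \emph{kernel} and \emph{closed chain} are
\[ P(\xi) = -\int_K e^{ip\xi}\, d\nu(p) , \qquad A(\xi) = P(\xi) P(\xi)^* . \]
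With~$\lambda_1, \ldots, \lambda_4$ the eigenvalues of~$A(\xi)$, the \emph{Lagrangian} and the \emph{action} are
\begin{equation} \label{Ldef}
\Lag(\xi) = \frac18 \sum_{i,j=1}^4 \big( |\lambda_i| - |\lambda_j| \big)^2
= \sum_{i=1}^4 \Big( |\lambda_i| - \frac{\sw{A(\xi)}}{4} \Big)^2 , \qquad \Sact(\nu) = \int_{\R^4} \Lag\, d^4\xi .
\end{equation}
Given~$0<|c|<f$, the measure is \emph{admissible} if $\tr \nu(K) = c$ and $\sw{\nu(K)} \leq f$. The infimum of the action over all admissible measures is denoted by~$\Sact_{\min}(K,c,f)$. }
\end{Def}

We also need the functional $\T(\nu) = \int \sw{A(\xi)}^2\, d^4\xi$. In terms of~$\mu$,
\begin{equation} \label{AM}
A = S M S M^\dagger \qquad \text{with} \qquad M(\xi) = \int_K e^{ip\xi}\, d\mu(p) .
\end{equation}
Since the spectral weight is bounded by the trace norm, every Borel set~$\Omega$ satisfies
\begin{equation} \label{weyl}
\sw{\nu(\Omega)} \leq \tr \mu(\Omega) .
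\end{equation}

\subsection{Symmetries and a Normal Form}
A \emph{gauge transformation} $\nu \mapsto \U \nu \U^{-1}$ with $\U^\dagger S \U = S$ leaves the Lagrangian and the constraints unchanged. Pushing~$\nu$ forward by an affine map $p \mapsto Lp+p_0$ divides~$\Sact$ and~$\T$ by~$|\det L|$. Multiplying~$\nu$ by~$t>0$ multiplies~$\Lag$ by~$t^4$. Finally, with $\gamma^5 = \big(\begin{smallmatrix} 0 & 1 \\ 1 & 0 \end{smallmatrix}\big)$ in block notation, the map $\nu \mapsto -\gamma^5 \nu \gamma^5$ preserves positivity and the spectrum of~$A$, and it changes the sign of~$c$. We therefore state all results for~$c>0$. In the proofs we take~$c=4$ and set
\[ \tau = \tau(\nu) := \tfrac14\, \sw{\nu(K)} \geq 1 . \]
The dimension constraint then reads~$\tau \leq f/c$.

We say that~$\nu$ is in \emph{normal form} if~$\mu(K)$ is diagonal. In this case
\begin{equation} \label{normal}
\mu(K) = \tau + D \qquad \text{with $D$ real diagonal}, \quad \tr D = 0, \quad \tr (SD) = 4 .
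\end{equation}
In particular $\|D\| \geq 1$, and $\| \int g\, d\mu \| \leq 4\tau \sup |g|$ for every bounded Borel function~$g$.

\begin{Lemma} \label{lemmanormal}
For every~$\nu$ there is a measure~$\nu'$ on~$K$ in normal form such that~$\nu'(K)$ and~$A'(\xi)$ have the same eigenvalues as~$\nu(K)$ and~$A(\xi)$, for all~$\xi$. If~$\nu(K)$ is invertible, $\nu'$ can be chosen as a gauge transform of~$\nu$.
\end{Lemma}
\begin{proof}
A gauge transformation acts on~$\mu$ by $\mu \mapsto (\U^{-1})^\dagger \mu\, \U^{-1}$. If~$\mu(K)$ is invertible, we diagonalize the Hermitian forms~$\mu(K)$ and~$S$ simultaneously.

In general, choose~$\U_\epsilon$ which transforms~$\mu(K)+\epsilon$ to a diagonal matrix~$\Lambda_\epsilon$. The matrix~$S\Lambda_\epsilon$ is similar to~$\nu(K)+\epsilon S$. Hence~$\Lambda_\epsilon$ stays bounded as~$\epsilon \searrow 0$. The transformed measures satisfy $\mu_\epsilon(K) \leq \Lambda_\epsilon$. Along a subsequence, $\mu_\epsilon$ converges weakly to a measure~$\mu'$, and $\Lambda_\epsilon \to \Lambda$. The characteristic polynomials of~$\nu(K)$ and~$A(\xi)$ are unchanged in this limit. We have $\mu'(K) \leq \Lambda$, and by~\eqref{weyl} also $\tr \Lambda = \sw{\nu'(K)} \leq \tr \mu'(K)$. Thus~$\mu'(K) = \Lambda$.
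\end{proof}

Measures in normal form with bounded~$\tau$ form a weakly compact set. Together with Fatou's lemma, this recovers the known existence of minimizers.

\subsection{Quaternions and Two Classical Theorems}
For~$x \in \C^4$ we set
\[ q(x) = \begin{pmatrix} x_1 + i x_2 & x_3 + i x_4 \\ -x_3 + i x_4 & x_1 - i x_2 \end{pmatrix} . \]
This is a linear isomorphism of~$\C^4$ onto~$\C^{2\times 2}$. With the bilinear dot product,
\begin{equation} \label{qrel}
\det q(x) = x \cdot x , \qquad \tr \big( q(x)^\dagger q(y) \big) = 2\, \bar{x} \cdot y .
\end{equation}
For real~$x$ we have $q(x)^\dagger q(x) = q(x) q(x)^\dagger = |x|^2$. We will often use that $\int_{\R^4} (1-|\eta|^2)_+\, d^4\eta = \pi^2/6$.

Two results are quoted from the literature. \emph{Calabi's theorem}~\cite{calabi} states that two real quadratic forms on~$\R^d$, $d \geq 3$, without a common non-trivial zero have a positive definite linear combination. \emph{John's theorem}~\cite{john} implies the following. If~$K=-K$ is a convex body in~$\R^4$ whose L\"owner ellipsoid is the unit ball, then there are finitely many unit vectors~$p^{(i)} \in K$ and weights~$a_i>0$ with
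\begin{equation} \label{john}
\sum_i a_i = 1 , \qquad \sum_i a_i\, p^{(i)} (p^{(i)})^T = \frac14 .
\end{equation}
By symmetrizing, we may assume that this weighted family is invariant under~$p \mapsto -p$.

\section{The Lagrangian Near the Origin} \label{secblowup}
All our lower bounds come from a small neighborhood of~$\xi=0$. We begin with a rough estimate.

\begin{Lemma} \label{lemmaapriori}
Every measure in normal form satisfies
\[ \Sact(\nu) \geq \frac{\|D\|^6}{C \tau^2} \geq \frac{1}{C\tau^2} , \qquad \T(\nu) \geq \frac{\tau^4}{C} . \]
\end{Lemma}
\begin{proof}
Let~$\Lambda = \mu(K)$. By~\eqref{AM}, $\|A(\xi) - \Lambda^2\| \leq C \tau^2 |\xi|$. By Gershgorin's theorem, the spectrum of~$A(\xi)$ lies in the union of four discs of radius~$C\tau^2|\xi|$ centered at the entries of~$\Lambda^2$, and it meets every connected component of this union. Hence each diagonal entry of~$\Lambda^2$ has distance at most~$C\tau^2|\xi|$ from the spectrum.

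Since~$D$ is trace-free and~$\Lambda \geq 0$, the largest and the smallest diagonal entry of~$\Lambda^2$ differ by at least~$\tau \|D\|$. Therefore $\Lag(\xi) \geq \tau^2 \|D\|^2/16$ on a ball of radius~$\|D\|/(C\tau)$. This gives the first estimate. The largest entry of~$\Lambda^2$ is at least~$\tau^2$. Thus $\sw{A(\xi)} \geq \tau^2/2$ on a ball of radius~$1/C$, which gives the second.
\end{proof}

Let $D = \diag(D_+, D_-)$ be as in~\eqref{normal}, and let $B : \R^4 \to \C^{2\times 2}$ be real-linear. We define
\begin{equation} \label{Jdef}
Z(\eta) = \begin{pmatrix} D_+ & B(\eta) \\ -B(\eta)^\dagger & D_- \end{pmatrix} , \qquad
F(\eta) = \sum_{i=1}^4 (\re \zeta_i)^2 , \qquad J(D,B) = \int_{\R^4} F\, d^4\eta ,
\end{equation}
where the~$\zeta_i$ are the eigenvalues of~$Z(\eta)$. The upper right $2\times 2$-block of a matrix is marked by the superscript~$+-$.

\begin{Prp} \label{prpblowup}
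Let~$\nu_k$ be measures in normal form such that~$\tau_k \to \infty$ and~$\tau_k^2\, \Sact(\nu_k)$ is bounded. Along a subsequence, $D_k \to D$, and~$\mu_k/\tau_k$ converges weakly to a measure~$\mu_\infty$ with~$\mu_\infty(K)=1$. Set
\begin{equation} \label{Bdef}
B(\eta) = 4 \int (p\eta)\, d\mu_\infty^{+-}(p) .
\end{equation}
Then $\tau_k^{-2} \Lag_k(4\eta/\tau_k) \to 4F(\eta)$ locally uniformly, and
\[ \liminf_{k \to \infty} \tau_k^2\, \Sact(\nu_k) \geq 4^5\, J(D,B) . \]
\end{Prp}
\begin{proof}
By Lemma~\ref{lemmaapriori} the matrices~$D_k$ are bounded, so the subsequence exists. With the Hermitian matrix $H(\eta) = 4\int (p\eta)\, d\mu_\infty$, Taylor's formula gives, locally uniformly,
\[ M_k(4\eta/\tau_k) = \tau_k + D + i H(\eta) + o(1) . \]
Inserting this in~\eqref{AM}, we obtain
\[ \frac{A_k(4\eta/\tau_k) - \tau_k^2}{2\tau_k} \;\longrightarrow\; D + \frac{i}{2}\, (SHS - H) = \begin{pmatrix} D_+ & -iB \\ -iB^\dagger & D_- \end{pmatrix} . \]
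Conjugation with $\diag(1,1,i,i)$ turns the last matrix into~$Z(\eta)$. Hence, in a suitable ordering, $|\lambda_i| = \tau_k^2 + 2\tau_k \re \zeta_i + o(\tau_k)$. Since~$\tr Z=0$, the convergence of the Lagrangian follows from~\eqref{Ldef}. Fatou's lemma gives the last claim.
\end{proof}

\section{Solving the Limit Problem} \label{seclimit}
We call~$B$ \emph{realizable} if it has the form~\eqref{Bdef} for a positive semi-definite measure~$\mu_\infty$ on the closed unit ball whose total mass is the identity matrix. This section is devoted to the following result, which is the core of the paper.

\begin{Thm} \label{thmlimit}
Let~$D$ be as in~\eqref{normal} and let~$B$ be realizable. Then
\[ J(D,B) \geq J_0 := \frac{2\pi^2}{3} . \]
Equality holds if and only if $D=S$ and $B(\eta) = e^{i\theta} q(O\eta)$ for some~$\theta \in \R$ and~$O \in \mathrm{O}(4)$. In this case $F(\eta) = 4\,(1-|\eta|^2)_+$.
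\end{Thm}

For the stated pairs one has $Z(\eta)^2 = 1-|\eta|^2$, which yields the formula for~$F$ and the value~$J_0$. For the rest of the section we \emph{assume that~$J(D,B) \leq J_0$}, and we show that~$(D,B)$ is one of these pairs. Constants may now depend on~$D$ and~$B$. Conjugating with a block diagonal unitary matrix which keeps~$D$ diagonal affects neither~$F$ nor realizability. In particular, we may multiply~$B$ by a phase, and we may assume that
\[ D_+ = \diag(1+a, 1-a) , \qquad D_- = -\diag(1+a', 1-a') \qquad \text{with } a, a' \geq 0 . \]

\subsection{Constraints Coming from Positivity}
We write $B(\eta) = q(X\eta)$ with a complex $4 \times 4$-matrix~$X$, and we decompose
\[ e^{-i\theta} X = U_\theta + i V_\theta \]
into real matrices. Let~$G$ be the positive semi-definite square root of~$\re (X^\dagger X)$. Then $\|B(\eta)\|_2^2 = 2|X\eta|^2 = 2|G\eta|^2$.

\begin{Lemma} \label{lemmamoment}
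For all~$\theta$ we have $|\det U_\theta| \leq 1$, with equality only if~$U_\theta$ is orthogonal. Moreover, $G$ is invertible and $\big( 1 + \frac12 (a^2+a'^2) \big)^3 \leq 4$.
\end{Lemma}
\begin{proof}
Let~$Y$ be a complex $4\times 4$-matrix and $s = \max_{|p| \leq 1} \|q(Yp)\|$. By~\eqref{qrel} and~\eqref{Bdef},
\begin{equation} \label{dual}
4s - \re \tr (Y^\dagger X) = \int \tr \left[ \begin{pmatrix} s & -q(Yp) \\ -q(Yp)^\dagger & s \end{pmatrix} d\mu_\infty(p) \right] \geq 0 ,
\end{equation}
because both factors under the trace are positive semi-definite. Taking $Y = e^{i\theta} O$ with~$O$ orthogonal gives $\tr (O^T U_\theta) \leq 4$. Thus the singular values of~$U_\theta$ have sum at most four. The first claim follows from the inequality of arithmetic and geometric means.

Set $n = 1+\frac12(a^2+a'^2) = \frac14 \tr D^2$. Since $(\re \zeta)^2 \geq \re \zeta^2$, we have
\[ F(\eta) \geq \big( \tr Z(\eta)^2 \big)_+ = 4\, \big( n - |G\eta|^2 \big)_+ . \]
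Therefore~$G$ is invertible, and $J_0 \geq J \geq J_0\, n^3/\det G$. For $Y = XG^{-1}$ we have $\|q(Yp)\| \leq \|q(Yp)\|_2 = \sqrt{2}\, |p|$. Hence~\eqref{dual} gives $\tr G \leq 4\sqrt{2}$, and so~$\det G \leq 4$.
\end{proof}

\subsection{Consequences of the Finiteness of the Integral}
The finiteness of~$J$ imposes algebraic conditions. Here the dimension four enters through a logarithmic divergence.

\begin{Lemma} \label{lemmacubic}
We have $a=a'<1$ and $\tr Z(\eta)^3 = 0$ for all~$\eta$. If~$a>0$, then $|B_{12}(\eta)| = |B_{21}(\eta)|$ for all~$\eta$.
\end{Lemma}
\begin{proof}
The function
\[ \tr Z^3 = 6\,(a^2-a'^2) - 3 \tr (D_+ B B^\dagger) - 3 \tr (D_- B^\dagger B) \]
is a real polynomial in~$\eta$. From $|\re \zeta^3| \leq 3\, |\re \zeta|\, |\zeta|^2$ we get $|\tr Z^3| \leq C (1+|\eta|^2) \sqrt{F}$. Thus $\tr Z^3/(1+|\eta|^2)$ is square integrable over~$\R^4$. Only the zero polynomial has this property. The constant term gives~$a=a'$, and the quadratic term then gives $a\,(|B_{12}|^2-|B_{21}|^2) = 0$. Finally, $(1+a^2)^3 \leq 4$ implies~$a<1$.
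\end{proof}

Put $d_1 = 1+a$, $d_2 = 1-a$ and $\Delta = \diag(d_1,d_2) > 0$, so that $D_\pm = \pm \Delta$. Since $\tr Z = \tr Z^3 = 0$, the characteristic polynomial of~$Z$ is $\zeta^4 - T \zeta^2 + E$. Here
\begin{equation} \label{TE}
T = d_1^2+d_2^2 - \|B\|_2^2 , \qquad E = (d_1 d_2)^2 \det \big( 1 - \tilde{B}^\dagger \tilde{B} \big) , \qquad \tilde{B} := \Delta^{-1/2} B \Delta^{-1/2} .
\end{equation}
The eigenvalues of~$Z$ are therefore the square roots of $r_\pm = \frac12 (T \pm \sqrt{T^2-4E})$, and
\begin{equation} \label{Fform}
F = \sum_\pm \big( |r_\pm| + \re r_\pm \big) \geq 2 \sum_\pm (\re r_\pm)_+ .
\end{equation}
By a \emph{tube} around a unit vector~$\omega$ we mean the set of all $s\omega+\eta'$ with~$s \geq s_0$ and~$|\eta'| \leq \epsilon$, where~$s_0, \epsilon>0$. Tubes have infinite volume. Hence~$F$ cannot have a positive lower bound on a tube.

\begin{Lemma} \label{lemmaelliptic}
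The matrix~$B(\eta)$ is invertible for all~$\eta \neq 0$. Moreover, for some~$\theta$ the quadratic form
\begin{equation} \label{Qtheta}
\re \big( e^{-2i\theta} \det B(\eta) \big) = |U_\theta \eta|^2 - |V_\theta \eta|^2
\end{equation}
is positive definite.
\end{Lemma}
\begin{proof}
Suppose that $\det B(\omega) = 0$ for a unit vector~$\omega$. Since~$G$ is invertible, $B(\omega)$ has rank one. On a tube around~$\omega$ with small~$\epsilon$ and large~$s_0$, one singular value of~$\tilde{B}$ is at most~$1/2$, and the other is at least~$s/C$. Thus $E \leq -s^2/C$ and $|T| \leq Cs^2$. It follows that
\[ r_+ = \frac{2|E|}{\sqrt{T^2+4|E|} - T} \geq \frac1C \]
on the tube, a contradiction. The second claim is Calabi's theorem for the real and imaginary parts of~$\det B$.
\end{proof}

\subsection{The Case $a=0$}
Now~$D=S$. By~\eqref{TE} and~\eqref{Fform},
\begin{equation} \label{Fsing}
F = 2\, (1-\sigma_1^2)_+ + 2\, (1-\sigma_2^2)_+ ,
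\end{equation}
where~$\sigma_1, \sigma_2$ are the singular values of~$B(\eta)$. We first choose the phase~$\theta$ suitably.

\begin{Lemma} \label{lemmaphase}
There is a~$\theta$ such that~$U_\theta$ is invertible and $W = V_\theta U_\theta^{-1}$ satisfies
\[ \|W\| \leq 1 \qquad \text{and} \qquad (\tr W)^2 \leq \tfrac43\, \|W\|_2^2 . \]
\end{Lemma}
\begin{proof}
Let~$(\theta_-, \theta_+)$ be a maximal interval on which~\eqref{Qtheta} is positive definite. It is bounded, because the form changes its sign under $\theta \mapsto \theta+\pi/2$. On the closed interval we have $|V_\theta \eta| \leq |U_\theta \eta|$. As~$X$ is injective on~$\R^4$, the matrix~$U_\theta$ is invertible there. So~$W$ depends continuously on~$\theta$, and~$\|W\| \leq 1$.

Consider~$\theta=\theta_+$. There is an~$\eta_0$ such that $\omega_1 = U_\theta \eta_0$ and~$W\omega_1$ are both unit vectors. Then $e^{-2i\theta} \det B(\eta_0) = 2i y_1$ with $y_1 = \omega_1 \cdot W\omega_1$. The positivity of~\eqref{Qtheta} for slightly smaller~$\theta$ shows that~$y_1<0$. Extend~$\omega_1$ to an orthonormal basis with $W\omega_1 = y_1 \omega_1 + s\, \omega_2$, where $s = \sqrt{1-y_1^2}$, and set $y_j = \omega_j \cdot W\omega_j$. Since~$W$ attains its norm at~$\omega_1$, the vector~$W\omega_2$ is orthogonal to~$W\omega_1$. Hence
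\[ y_2 = (\omega_2 - s W \omega_1) \cdot W\omega_2 \leq |\omega_2 - sW\omega_1| = -y_1 . \]
Thus $\tr W \leq y_3+y_4$. Because~$|y_3+y_4| \leq 2$,
\[ (y_3+y_4)^2 \leq \tfrac43 \big( 1 + \tfrac12 (y_3+y_4)^2 \big) \leq \tfrac43\, (1+y_3^2+y_4^2) \leq \tfrac43\, \|W\|_2^2 . \]
We conclude that $\tr W \leq \frac{2}{\sqrt3} \|W\|_2$ at~$\theta_+$. At~$\theta_-$ the number~$y_1$ is positive, and the same argument for~$-W$ gives $\tr W \geq -\frac{2}{\sqrt3} \|W\|_2$. If~$\tr W$ has a zero in~$[\theta_-,\theta_+]$, we choose this zero. Otherwise~$\tr W$ has a fixed sign, and one of the two endpoints has the required property.
\end{proof}

We fix this~$\theta$ and use~$U_\theta \eta$ as the new integration variable. For a unit vector~$\omega$, let~$\sigma_1, \sigma_2$ now be the singular values of $q(\omega+iW\omega)$. Integrating~\eqref{Fsing} in polar coordinates gives
\begin{equation} \label{Jav}
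J = \frac{J_0}{|\det U_\theta|}\, \Av \Phi , \qquad \Phi := \tfrac12 \big( \sigma_1^{-4} + \sigma_2^{-4} \big) ,
\end{equation}
where~$\Av$ is the mean over the unit sphere. Set
\[ x = |W\omega|^2 \in [0,1] , \qquad y = x - (\omega \cdot W\omega)^2 \geq 0 . \]
By~\eqref{qrel}, $\sigma_1^2+\sigma_2^2 = 2(1+x)$ and $\sigma_1^2 \sigma_2^2 = (1+x)^2 - 4y > 0$. Therefore, by Lemma~\ref{lemmaelementary} in the appendix,
\[ \Phi = \frac{(1+x)^2+4y}{\big( (1+x)^2-4y \big)^2} \geq 1 - 2x + \frac92\, y , \]
with strict inequality wherever~$x>0$. The second and fourth moments of the sphere give $\Av x = \|W\|_2^2/4$ and
\[ \Av (\omega \cdot W\omega)^2 = \frac{(\tr W)^2 + \tr (W^2) + \|W\|_2^2}{24} \leq \frac{10}{3} \cdot \frac{\|W\|_2^2}{24} = \frac59 \Av x . \]
Hence $\Av y \geq \frac49 \Av x$. It follows that $\Av \Phi \geq 1$, with equality only if~$W=0$. Now~\eqref{Jav}, Lemma~\ref{lemmamoment} and the assumption~$J \leq J_0$ imply that~$W=0$ and that~$U_\theta$ is orthogonal. This is the assertion of Theorem~\ref{thmlimit}.

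\subsection{The Case $0<a<1$}
It remains to show that this case cannot occur.

By Lemma~\ref{lemmaelliptic}, the first row~$(B_{11}, B_{12})$ is a real-linear isomorphism from~$\R^4$ to~$\C^2$. Write~$z=B_{12}$. Since $|B_{21}| = |z|$, the entry~$B_{21}$ is a constant phase times either~$z$ or~$\bar{z}$. In the first alternative, the function $\det B = -z B_{21}$ would take all complex values on the plane~$B_{11}=0$. This contradicts the positivity of~\eqref{Qtheta}. Thus, after multiplying~$B$ by a phase, $B_{21} = -\bar{z}$. We can then write
\[ B = \begin{pmatrix} w+iv & z \\ -\bar{z} & \bar{w} + i \bar{v} \end{pmatrix} \]
with real-linear functions $w, z, v : \R^4 \to \C$. Identifying~$\R^4$ with~$\C^2$, this means that $U_0 \eta = (w,z)$ and $V_0 \eta = (v,0)$. We note that
\begin{equation} \label{detB}
\det B = |w|^2+|z|^2-|v|^2 + 2i \re (\bar{w} v) .
\end{equation}

To compute~$r_\pm$, put $e_j = d_j^2 - |B_{jj}|^2$. Then~\eqref{TE} becomes
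\[ T = e_1+e_2-2|z|^2 , \qquad E = e_1 e_2 + 2|z|^2 \big( \re (B_{11} B_{22}) - d_1 d_2 \big) + |z|^4 , \]
and therefore
\[ T^2-4E = (e_1-e_2)^2 + 4|z|^2 \big( |B_{11} - \overline{B_{22}}|^2 - (d_1-d_2)^2 \big) . \]
Since $e_1-e_2 = 4a - 4\re(i\bar{w} v)$, we obtain $r_\pm = h \pm 2\sqrt{Q}$ with
\begin{equation} \label{hQ}
h = 1+a^2-|w|^2-|v|^2-|z|^2 , \qquad Q = \big( a - \re (i\bar{w} v) \big)^2 + |z|^2 \big( |v|^2-a^2 \big) .
\end{equation}

\begin{Lemma}
The pair~$(w,z)$ is a coordinate system on~$\R^4$. The function~$v$ depends only on~$z$, and $0<|v|<|z|$ for~$z \neq 0$.
\end{Lemma}
\begin{proof}
Suppose that $v(\omega)=0$ and $z(\omega) \neq 0$ for a unit vector~$\omega$. On a tube around~$\omega$ we have $|v| \leq C\epsilon$ and $|\bar{w} v| \leq C \epsilon s$. Hence, for small~$\epsilon$ and large~$s_0$, we get $Q \leq -s^2/C$ and $|h| \leq Cs^2$. By~\eqref{Fform}, $F = 2(\sqrt{h^2+4|Q|}+h) \geq 1/C$ on the tube, a contradiction.

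Thus $\ker v \subset \ker z$. The kernel of~$z$ has dimension two, and that of~$v$ has dimension at least two. So the kernels agree, and~$v$ is an invertible real-linear function of~$z$. Since~$(w+iv,z)$ is a coordinate system, so is~$(w,z)$. If~$|v| \geq |z|>0$ for some~$z$, we could choose~$w$ with $\re(\bar{w} v)=0$ and $|w|^2 = |v|^2-|z|^2$. Then~\eqref{detB} would vanish, contradicting Lemma~\ref{lemmaelliptic}.
\end{proof}

Fix~$w$ and the argument of~$z$, and let~$t=|z|^2$. Then $\ell = |v|/|z|$ is a constant in~$(0,1)$. With $t_0 = a^2/\ell^2>0$, the formulas~\eqref{hQ} give
\[ h = 1-|w|^2-t-\ell^2 (t-t_0) , \qquad Q \geq \ell^2\, t\, (t-t_0) . \]
For~$t<t_0$ we have $F \geq 4h_+$ by~\eqref{Fform}, and $h>1-|w|^2-t$. For~$t \geq t_0$ we have $\sqrt{Q} \geq \ell\,(t-t_0)$. The expression $(h+e)_+ + (h-e)_+$ is non-decreasing in~$e \geq 0$. Hence, with $n = 1-|w|^2-t_0$,
\[ F \geq 2 \sum_\pm \big( h \pm 2\ell\,(t-t_0) \big)_+ = 2 \sum_\pm \big( n - (1 \mp \ell)^2 (t-t_0) \big)_+ . \]
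Integrating gives
\[ \int_{t_0}^\infty F\, dt \geq n_+^2 \Big( \frac{1}{(1-\ell)^2} + \frac{1}{(1+\ell)^2} \Big) \geq 2 n_+^2 = \int_{t_0}^\infty 4\, (1-|w|^2-t)_+\, dt . \]
Altogether,
\[ \int_0^\infty F\, dt \geq \int_0^\infty 4\,(1-|w|^2-t)_+\, dt , \]
and the inequality is strict for~$|w|<1$. Integrating over~$w$ and the argument of~$z$, we obtain $J > J_0/|\det U_0| \geq J_0$, contrary to our assumption. This completes the proof of Theorem~\ref{thmlimit}. \qed

\section{Construction of Almost Optimal Measures} \label{sectest}
It is easy to realize the optimal pair of Theorem~\ref{thmlimit} near the origin. The difficulty is that the off-diagonal block of the kernel has further zeros, and each of them may contribute to the action. We will arrange that there are only finitely many such zeros and that the scalar part of the kernel vanishes at all of them.

\begin{Prp} \label{prptest}
Let~$K=-K$ be a convex body whose L\"owner ellipsoid is the unit ball, and let~$\delta>0$. For every sufficiently large~$\tau$ there is a measure~$\nu$ in normal form with trace~$4$ and $\tau(\nu)=\tau$ such that
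\[ \Sact(\nu) \leq \frac{4^5 J_0 + \delta}{\tau^2} , \qquad \T(\nu) \leq C_\delta\, \tau^4 . \]
\end{Prp}
\begin{proof}
Constants in this proof may depend on~$\delta$.

\emph{The ansatz.} Let $u : \R^4 \to \R^4$ be odd and $\phi : \R^4 \to \R$ even. Assume that both are continuous and supported in~$K$, and that $\int \phi = 1$. For~$t>0$ we set
\[ d\mu = \begin{pmatrix} t|u|+|\phi|+\phi & t\, q(u) \\ t\, q(u)^\dagger & t|u|+|\phi|-\phi \end{pmatrix} d^4p . \]
This measure is positive semi-definite and in normal form. It has $\tr \nu(K)=4$ and $\tau = t \|u\|_{L^1} + \|\phi\|_{L^1}$. The density is bounded by~$C\tau$ and $\|M\| \leq 4\tau$. So Plancherel's theorem gives $\T \leq 16 \int \|M\|^4 \leq C\tau^4$.

Let~$\alpha$ and~$\beta$ be the Fourier transforms of~$t|u|+|\phi|$ and~$\phi$. They are real, and~$|\alpha| \leq \tau$. With $b(\xi) = \int u(p) \sin(p\xi)\, d^4p$ we have
\[ M = \alpha + \beta S + it \begin{pmatrix} 0 & q(b) \\ q(b)^\dagger & 0 \end{pmatrix} . \]
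Thus $SMS=M^\dagger$, and $A = (M^\dagger)^2$ by~\eqref{AM}. The matrix~$M^\dagger-\alpha$ is trace-free with square $\beta^2-t^2|b|^2$. Hence the eigenvalues of~$A$ are $(\alpha \pm \sqrt{\beta^2-t^2|b|^2})^2$, each with multiplicity two. It follows that
\begin{equation} \label{Ltest}
\Lag = 16\, \alpha^2 \big( \beta^2-t^2|b|^2 \big)_+ \leq 16\, \tau^2 \big( \beta^2-t^2|b|^2 \big)_+ .
\end{equation}

\emph{The choice of~$u$.} Let~$0<\epsilon<1/2$, and let~$\chi$ be a smooth even probability density supported in~$\epsilon K$. With the data~\eqref{john}, set
\[ u_0(p) = \sum_i a_i\, p^{(i)}\, \chi \big( p - (1-\epsilon) p^{(i)} \big) . \]
This function is odd and supported in~$K$, and $\|u_0\|_{L^1} \leq 1$. Its sine transform~$b_0$ is a Schwartz function, and by~\eqref{john} its derivative at the origin is $b_0'(0) = (1-\epsilon)/4$.

Let~$\psi$ be the convolution of~$\hat{\chi}^2$ with~$(1+|\xi|^2)^{-4}$. Then $\psi(\xi) \geq (1+|\xi|^2)^{-4}/C$. Moreover, $\psi$ is the Fourier transform of a real even function~$\chi_1$, namely the product of~$\chi * \chi$ with a $C^1$-function. In particular~$\chi_1$ is~$C^1$ and supported in~$K$, and~$\psi$ is smooth. For a real $4\times 4$-matrix~$N$ we set $u = u_0 - N \nabla \chi_1$. Integration by parts gives
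\[ b(\xi) = b_0(\xi) + \psi(\xi)\, N\xi . \]
For~$\xi \neq 0$, the map $N \mapsto \psi(\xi) N \xi$ is surjective. By the parametric form of Sard's theorem, for almost every~$N$ all zeros of~$b$ in~$\R^4 \setminus \{0\}$ are non-degenerate. We choose such an~$N$ which is invertible and so small that
\[ \|u\|_{L^1} \leq 1+\epsilon , \qquad \det b'(0) \geq 4^{-4}\, (1-2\epsilon)^4 . \]
For large~$|\xi|$ we have $|b(\xi)| \geq |\xi|^{-7}/C$. Hence~$b$ has finitely many zeros $0, \pm \xi_1, \ldots, \pm \xi_r$, all of them non-degenerate.

\emph{The choice of~$\phi$.} We define~$\phi$ by its Fourier transform,
\[ \beta(\xi) = \hat{\chi}(\xi) \prod_{j=1}^r \Big( 1 - \frac{(\xi \cdot \xi_j)^2}{|\xi_j|^4} \Big) . \]
Then~$\phi$ is smooth, real, even and supported in~$\epsilon K$, and it has integral one. The function~$\beta$ vanishes at the points~$\pm \xi_j$ and decays rapidly. Therefore~$|\beta|/|b|$ is bounded outside every neighborhood of the origin. Near the origin we have $|b(\xi)| \geq |\xi|/C$. Consequently, for large~$t$ the right side of~\eqref{Ltest} is supported in $\{|\xi| \leq C/t\}$. Dominated convergence gives
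\[ t^4 \int \big( \beta^2-t^2|b|^2 \big)_+\, d^4\xi \;\longrightarrow\; \int \big( 1 - |b'(0)\, \eta|^2 \big)_+\, d^4\eta = \frac{\pi^2}{6 \det b'(0)} . \]
Since $\tau/t \to \|u\|_{L^1}$, we conclude that
\[ \limsup_{\tau \to \infty}\, \tau^2 \Sact(\nu) \leq \frac{4^6 \pi^2}{6} \Big( \frac{1+\epsilon}{1-2\epsilon} \Big)^4 = 4^5 J_0 \Big( \frac{1+\epsilon}{1-2\epsilon} \Big)^4 . \]
Choosing~$\epsilon$ small proves the proposition.
\end{proof}

\section{The Asymptotic Structure of Minimizers} \label{secmain}
We can now state and prove the main results.

\begin{Thm}[the minimal action] \label{thmvalue}
For every compact~$K \subset \R^4$ with non-empty interior there is a constant~$C$ such that
\[ \frac1C\, \frac{c^6}{f^2} \leq \Sact_{\min}(K,c,f) \leq C\, \frac{c^6}{f^2} \qquad \text{whenever } f/c \geq C . \]
If~$K$ is a centrally symmetric convex body with L\"owner ellipsoid~$\mathcal{E}$, then
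\[ \lim_{f/c \to \infty} \frac{f^2}{c^6}\, \Sact_{\min}(K,c,f) = \frac{4\pi^4}{3 \vol \mathcal{E}} . \]
\end{Thm}

\begin{Thm}[emergence of the Euclidean Dirac equation] \label{thmdirac}
Let~$K$ be a centrally symmetric convex body, in affine coordinates in which its L\"owner ellipsoid is the unit ball. Let $f_k/c_k \to \infty$, and let~$\nu_k$ be minimizers for the constraints~$(c_k,f_k)$. More generally, let them be admissible with $\Sact(\nu_k)/\Sact_{\min}(K,c_k,f_k) \to 1$. Then the following holds.
\begin{itemize}
\item[(i)] After gauge transformations, every subsequence of~$4\nu_k/f_k$ has a further subsequence converging weakly to a measure~$\nu_\infty$ with $\nu_\infty(K)=S$. There are Hermitian matrices $\Gamma_1, \ldots, \Gamma_4$, anti-commuting with~$S$, such that~\eqref{diracintro} holds. In particular, $\nu_\infty$ is supported on $K \cap \{|p|=1\}$, and its kernel satisfies
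\[ \Big( i \sum_{j=1}^4 \Gamma_j\, \frac{\partial}{\partial \xi_j} + 1 \Big) P_\infty(\xi) = 0 . \]
\item[(ii)] Locally uniformly and in~$L^1(\R^4)$,
\[ \frac{16}{c_k^2 f_k^2}\; \Lag_k \Big( \frac{4c_k}{f_k}\, \eta \Big) \;\longrightarrow\; \big( 1-|\eta|^2 \big)_+ . \]
\item[(iii)] If~$\vartheta<1$ and $\Omega_k \subset K \cap \{|p| \leq \vartheta\}$ are Borel sets, then $\sw{\nu_k(\Omega_k)}/f_k \to 0$.
\end{itemize}
\end{Thm}

\begin{proof}[Proof of Theorems~\ref{thmvalue} and~\ref{thmdirac}]
We take~$c=4$. For general~$K$, the lower bound follows from Lemmas~\ref{lemmanormal} and~\ref{lemmaapriori}, because $\tau \leq f/c$. The upper bound follows by applying Proposition~\ref{prptest} to a ball contained in~$K$, after a translation and a dilation.

Now let~$K$ and~$\nu_k$ be as in Theorem~\ref{thmdirac}, and set $\bar{\tau}_k = f_k/c_k$. We pass to the normal forms. By Proposition~\ref{prptest},
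\[ \limsup_{k \to \infty} \bar{\tau}_k^2\, \Sact(\nu_k) \leq 4^5 J_0 . \]
Lemma~\ref{lemmaapriori} then shows that $\tau_k \geq \bar{\tau}_k/C$ and that~$D_k$ is bounded. In particular~$\nu_k(K)$ is invertible for large~$k$, so that the normal forms are gauge transforms of the original measures.

Given any subsequence, we apply Proposition~\ref{prpblowup}. Since~$K$ lies in the unit ball, the resulting~$B$ is realizable. Along a further subsequence, Theorem~\ref{thmlimit} gives
\[ 4^5 J_0 \leq 4^5 J(D,B) \leq \liminf \tau_k^2\, \Sact(\nu_k) \leq \limsup \bar{\tau}_k^2\, \Sact(\nu_k) \leq 4^5 J_0 . \]
Therefore $\bar{\tau}_k^2\, \Sact(\nu_k) \to 4^5 J_0$ and $\tau_k/\bar{\tau}_k \to 1$. Moreover, $D=S$ and $B(\eta) = e^{i\theta} q(O\eta)$. For general~$c$, the minimal action is thus asymptotic to
\[ \Big( \frac{c}{4} \Big)^4\, 4^5 J_0\, \frac{c^2}{f^2} = \frac{8\pi^2}{3}\, \frac{c^6}{f^2} . \]
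The unit ball has volume~$\pi^2/2$, so the affine covariance of the action completes the proof of Theorem~\ref{thmvalue}.

The locally uniform convergence in~(ii) follows from Proposition~\ref{prpblowup} and the formula for~$F$ in Theorem~\ref{thmlimit}. The functions are non-negative and their integrals converge to the integral of the limit. Hence they also converge in~$L^1$, by Scheff\'e's lemma.

For~(i), put $\nu_\infty = S\mu_\infty$ and
\[ \Gamma(p) = \sum_j p_j \Gamma_j := -\begin{pmatrix} 0 & B(p) \\ B(p)^\dagger & 0 \end{pmatrix} . \]
This matrix is Hermitian and anti-commutes with~$S$, and $\Gamma(p)^2 = |p|^2$. For $Y = X = e^{i\theta} O$ the left side of~\eqref{dual} vanishes. Thus
\[ \int \tr \big[ (1+\Gamma(p))\, d\mu_\infty(p) \big] = 0 . \]
Both factors are positive semi-definite, so $(1+\Gamma(p))\, d\mu_\infty(p)=0$. Multiplying from the left by~$S$ gives~\eqref{diracintro}. The matrix~$\Gamma(p)-1$ is invertible for~$|p|<1$, which gives the statement on the support. Finally, (iii) follows from~\eqref{weyl}, because the closed set $\{|p| \leq \vartheta\}$ is a null set of~$\mu_\infty$.
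\end{proof}

The matrices~$\Gamma_j$ are read off from the first moments of the minimizers. The metric is the one defined by the L\"owner ellipsoid, and the mass parameter in the Dirac equation is the cutoff itself.

\section{Exclusion of Lorentzian Dirac Seas} \label{seclorentz}
In this section, $K$ is again an arbitrary compact set with non-empty interior, unless stated otherwise.

\subsection{Kernels with Vector-Scalar Structure}
Let $\gamma^0=S, \gamma^1, \gamma^2, \gamma^3$ be the Dirac matrices of Minkowski space in the Dirac representation. A positive definite measure has \emph{vector-scalar structure} if, up to a gauge transformation,
\[ d\nu = \gamma^j\, dv_j + d\phi \]
with real signed measures~$v_0, \ldots, v_3$ and~$\phi$. We assume no mass shell condition and no relation between~$v$ and the momentum. The class is invariant under all the transformations of Section~\ref{secprelim}. It contains every finite sum of Dirac seas~\eqref{sea} multiplied by non-negative cutoff functions supported in~$K$.

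\begin{Thm} \label{thmvs}
Every admissible measure with vector-scalar structure satisfies
\[ \Sact(\nu) \geq \frac1C\, c^4 \Big( \frac{c}{f} \Big)^{3/2} . \]
Hence~\eqref{gapintro} holds for large~$f/c$, and then no minimizer has vector-scalar structure.
\end{Thm}
\begin{proof}
Let~$c=4$, so that $\phi(K)=1$. We will show that
\begin{equation} \label{vslower}
\Sact(\nu) \geq \frac{1}{C}\, \tau(\nu)^{-3/2} .
\end{equation}
Positivity means that $v_0 \geq \sqrt{|\vec{v}|^2+\phi^2}$ on every Borel set. Thus~$v(K)$ is timelike and future-directed. A Lorentz transformation, implemented as a gauge transformation, arranges that $v(K) = (\tau,0,0,0)$. Then $\nu(K) = \tau S+1$, so that~$\tau=\tau(\nu)$. All five measures have total variation at most~$\tau$.

From now on, $v$ and~$\phi$ denote the Fourier transforms. Then $A = (\slashed{v}+\phi)(\bar{\slashed{v}}+\bar{\phi})$, where~$\bar{\slashed{v}} = \gamma^j \bar{v}_j$. Put $w = (v_0, \vec{v}, i\phi) \in \C^5$, and let~$\langle \cdot, \cdot \rangle$ be the bilinear form with signs~$(+,-,-,-,+)$. The matrix $A' = (\bar{\slashed{v}}-\bar{\phi})(\slashed{v}-\phi)$ satisfies
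\[ A+A' = 2 \langle w, \bar{w} \rangle , \qquad AA' = |\langle w,w \rangle|^2 , \]
and $\tr A = 4 \langle w, \bar{w} \rangle$. Hence the eigenvalues of~$A$ are the two roots of $\lambda^2 - 2\langle w,\bar{w} \rangle \lambda + |\langle w,w \rangle|^2$, each with multiplicity two. It follows that
\[ \Lag = 4\, \big( \langle w,\bar{w} \rangle^2 - |\langle w,w \rangle|^2 \big)_+ . \]
On a ball $|\xi| \leq 1/C$ we have $|v_0| \geq \tau/2$, and the functions $g = \vec{v}/v_0$ and $h = \phi/v_0$ are bounded by~$C$ together with their first two derivatives. There we write $w/v_0 = X+iY$ with the real vectors
\[ X = (1, \re g, -\im h) , \qquad Y = (0, \im g, \re h) . \]
The Lagrangian becomes
\begin{equation} \label{Lvs}
\Lag = 16\, |v_0|^4 \big( \langle X,X \rangle \langle Y,Y \rangle - \langle X,Y \rangle^2 \big)_+ .
\end{equation}

We have $g(0)=0$ and $h(0)=1/\tau$, and~$\re h$ is even. The derivative of~$\im g$ at the origin maps~$\R^4$ to~$\R^3$. It therefore annihilates some unit vector~$e$. Consider the points
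\[ \xi = se+\xi' \qquad \text{with} \qquad |s| \leq \epsilon\, \tau^{-1/2} , \quad \xi' \perp e , \quad |\xi'| \leq \epsilon/\tau . \]
At these points, Taylor's formula gives
\[ |\re g| + |\im h| \leq C\epsilon , \qquad |\im g| + \Big| \re h - \frac1\tau \Big| \leq \frac{C\epsilon}{\tau} . \]
For small~$\epsilon$, depending only on~$K$, the bracket in~\eqref{Lvs} is at least~$1/(2\tau^2)$. Hence $\Lag \geq \tau^2/2$ on a set of volume at least~$\tau^{-7/2}/C$. This proves~\eqref{vslower}. The remaining claims follow from $\tau \leq f/c$ and Theorem~\ref{thmvalue}.
\end{proof}

By the affine covariance, we can now remove the cutoff by dilation.

\begin{Corollary} \label{corconj}
Let~$K=-K$ be a convex body, $R_k \to \infty$ and $f_k/c_k \to \infty$. Let~$\nu_k$ be minimizers on~$R_k K$. Then~$\nu_k$ does not have vector-scalar structure for large~$k$, and for every~$\vartheta \in (0,1)$,
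\[ \sw{\nu_k(\vartheta R_k K)} = o(f_k) . \]
\end{Corollary}
\begin{proof}
Rescale to~$K$ and apply Theorem~\ref{thmvs} and Theorem~\ref{thmdirac}~(iii).
\end{proof}

For comparison, the Dirac sea~\eqref{sea} restricted to~$RK$ has a trace of modulus comparable to~$mR^2$ and a spectral weight comparable to~$R^3$. It has vector-scalar structure, and asymptotically the fraction~$\vartheta^3$ of its spectral weight lies in~$\vartheta RK$. Thus it violates both conclusions of the corollary. By Theorem~\ref{thmvs}, its action exceeds the minimum by a factor of at least~$\sqrt{R/m}/C$.

\subsection{The $\kappa$-Lagrangian}
In~\cite{lin} the size of the operators is controlled by adding the term~$\kappa \sw{A}^2$ to the Lagrangian. The corresponding homogeneous problem is to minimize
\[ \Sact_\kappa(\nu) := \Sact(\nu) + \kappa\, \T(\nu) \]
over the positive definite measures on~$K$ under the single constraint~$\tr \nu(K)=c$.

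\begin{Thm} \label{thmkappa}
For all sufficiently small~$\kappa>0$, the minimum is attained, and
\[ \frac1C\, c^4 \kappa^{1/3} \leq \min \Sact_\kappa \leq C\, c^4 \kappa^{1/3} . \]
Every measure of trace~$c$ with vector-scalar structure satisfies $\Sact_\kappa(\nu) \geq c^4 \kappa^{3/11}/C$. In particular, for small~$\kappa$ no minimizer has vector-scalar structure.
\end{Thm}
\begin{proof}
Let~$c=4$. By Lemmas~\ref{lemmanormal} and~\ref{lemmaapriori},
\[ C\, \Sact_\kappa(\nu) \geq \tau^{-2} + \kappa \tau^4 \geq \kappa^{1/3} . \]
This also bounds~$\tau$ along a minimizing sequence, so that a minimizer exists by weak compactness and Fatou's lemma. The upper bound follows from Proposition~\ref{prptest} for a ball in~$K$, with $\tau = \kappa^{-1/6}$. For a vector-scalar measure, \eqref{vslower} gives
\[ C\, \Sact_\kappa(\nu) \geq \tau^{-3/2} + \kappa \tau^4 \geq \kappa^{3/11} , \]
as one sees by comparing~$\tau$ with~$\kappa^{-2/11}$. Since $3/11<1/3$, the last claim follows.
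\end{proof}

\section{Concluding Remarks and Outlook} \label{secoutlook}
The homogeneous causal action principle does produce Dirac matrices and a Dirac equation without any ansatz, but in Euclidean signature. Within this principle, the vector-scalar vacua underlying~\cite{cfs, lin} cannot be singled out by global minimality, whatever regularization is chosen. In particular, the non-negativity of their second variations needs another justification, such as the explicit computation in the continuum limit given in~\cite{lin}.

The gap~\eqref{gapintro} persists for systems of~$N$ sectors, that is, in spin dimension~$2N$. The Lagrangian is the sum of the squared deviations of the~$|\lambda_i|$ from their mean. For a direct sum it is therefore at least the sum of the Lagrangians of the summands, with equality for identical summands. In a direct sum of vector-scalar measures, one summand has trace at least~$c/N$, and Theorem~\ref{thmvs} applies to it. On the other hand, $N$ copies of the measure of Proposition~\ref{prptest} have an action of order~$c^6/f^2$.

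We point out what has not been proved. First, our description of the minimizers is asymptotic. The conjecture in~\cite{elhom} does not specify the mode of convergence, and Corollary~\ref{corconj} does not decide its weakest reading. In that reading, a part of weight~$o(f)$ converges to~\eqref{sea} on bounded sets of momenta, while almost all of the weight forms the Euclidean structure of Theorem~\ref{thmdirac} at the cutoff. Second, for cutoffs which are not symmetric and convex, and for the $\kappa$-Lagrangian, we have determined the order of the minimum and excluded vector-scalar kernels, but we have not identified the limit. Third, our theorems concern global minimizers of the homogeneous principle. They make no statement on critical points, on local minimizers, or on the general causal action principle on a fixed Hilbert space.

If a Lorentzian Dirac sea is to be obtained by minimizing the homogeneous action, the proofs indicate where an additional condition is needed. It has to prevent the map~$B$ from being invertible in all four directions. It would be interesting to find a natural constraint with this effect.

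\appendix
\section{An Elementary Inequality} \label{appelementary}
\begin{Lemma} \label{lemmaelementary}
For $0 \leq x \leq 1$ and $0 \leq 4y < (1+x)^2$,
\[ \frac{(1+x)^2+4y}{\big( (1+x)^2-4y \big)^2} \geq 1 - 2x + \frac92\, y , \]
and the inequality is strict if~$x>0$.
\end{Lemma}
\begin{proof}
Set $n = 1+x \in [1,2]$ and $t = 4y/n^2 \in [0,1)$. After multiplication by~$n^2$, the claim reads
\[ \frac{1+t}{(1-t)^2} \geq R(n,t) := 3n^2 - 2n^3 + \frac98\, t\, n^4 . \]
We have $R(n,0) \leq 1$, with strict inequality for~$n>1$. Moreover $\partial_n R(n,\frac13) = \frac32\, n\, (2-n)^2 \geq 0$, so that $R(n,\frac13) \leq R(2,\frac13) = 2$.

Since~$R$ is affine in~$t$, for $0 < t \leq \frac13$ we get
\[ R \leq 1+3t < \frac{1+t}{(1-t)^2} . \]
For~$t \geq \frac13$ we get $R \leq 2+18\,(t-\frac13) = 18t-4$. By the inequality of arithmetic and geometric means,
\[ (18t-4)(1-t)^2 = 72 \Big( t-\frac29 \Big) \Big( \frac{1-t}{2} \Big)^2 \leq 72 \Big( \frac{7}{27} \Big)^3 < \frac43 \leq 1+t . \qedhere \]
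\end{proof}

\end{document}
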